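\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nearly optimal Malliavin weights for Asian options}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact integration by parts formulas for the Delta of an Asian option whose weights approach the minimal variance weight rapidly, without using the density of the average. In the Black--Scholes model the $n$-th weight of an explicit sequence is within $O((\sigma^2T)^n)$ of the optimal one, uniformly over paths. At any fixed maturity, a linear program over polynomials of degree $n$ gives a weight within $O(e^{-\gamma n^{2/3}})$ of the optimal one in $L^p$. This answers a question of Kohatsu-Higa and Montero. A second construction gives weights that are optimal to any order in the maturity under local and stochastic volatility.
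\end{abstract}

\section{Introduction}

Malliavin Calculus writes a Greek as the expectation of the payoff times a random weight. Many weights do this, and their variances differ. Kohatsu-Higa and Montero \cite{KM} proposed a new weight for the Delta of an Asian option and compared it by simulation with two earlier ones. They observed that the best weight $H_*$ requires the density of the average, and left open the problem of finding integrations by parts that reduce the variance rapidly and efficiently.

Let $\tau=\sigma^2T$. We shall see that the three weights in \cite{KM} lie at an $L^2$ distance from $H_*$ asymptotic to $\tau^{-1/2}$ as $T\to0$. We construct three families of weights, all exactly unbiased.
\begin{itemize}
\item Explicit weights $H_n$ satisfy $|H_n-H_*|\le 9C\,n!\,(C\tau)^n$ almost surely when $2Cn\tau\le1$. A suitable $n$ makes the error exponentially small in $1/\tau$ (Theorem~\ref{T2}).
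\item For every fixed $r$, $\sigma$ and $T$, weights $\widehat H_n$ satisfy $\|\widehat H_n-H_*\|_p\le Ce^{-\gamma n^{2/3}}$ (Theorem~\ref{T3}).
\item Under local and stochastic volatility, explicit weights come within $O(T^k)$ of $H_*$ for any prescribed $k$ (Theorem~\ref{T4} and its application).
\end{itemize}
The first two families come from one identity (Theorem~\ref{T1}), which turns an approximate solution of the Fokker--Planck equation into an exact weight.

\section{Malliavin calculus}

Let $D$ be the Malliavin derivative with respect to a Brownian motion, $\mathbb D^{k,p}$ its Sobolev spaces, and $\langle\cdot,\cdot\rangle$ the $L^2$ product in time. The Skorokhod integral $D^*$ is the closed operator defined by $E\langle DF,u\rangle=E[FD^*(u)]$. On square integrable adapted processes it is the It\^o integral. For $F\in\mathbb D^{1,2}$ and $u\in\operatorname{Dom}D^*$,
\begin{equation}\label{prod}
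D^*(Fu)=FD^*(u)-\langle DF,u\rangle,
\end{equation}
provided that $Fu$ and the right side are square integrable. Both $D$ and $D^*$ act continuously on the spaces $\mathbb D^\infty=\bigcap\mathbb D^{k,p}$. See \cite[Chapter 1]{Nualart}.

\medskip\noindent
{\bf Definition.} A variable $H\in L^2$ is a \emph{weight} for $(X,Y)$ if $E[f'(X)Y]=E[f(X)H]$ for all $f\in C_b^1$.
\medskip

By the chain rule, $D^*(v)$ is a weight whenever $\langle DX,v\rangle=Y$. All weights have the same conditional expectation $H_*=E[H\,|\,X]$, and
\begin{equation}\label{var}
\operatorname{Var}(f(X)H)=\operatorname{Var}(f(X)H_*)+E[f(X)^2(H-H_*)^2].
\end{equation}
Thus $H_*$ is optimal for all payoffs at once \cite{F01,KM}, and $H-H_*$ controls the excess variance.

We can estimate this difference without knowing $H_*$. If $H=g(X)-I$ with $I$ integrable, then $H-H_*=E[I\,|\,X]-I$. Hence
\begin{equation}\label{dist}
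\|H-H_*\|_p\le2\|H-g(X)\|_p,\qquad 1\le p\le\infty .
\end{equation}

\section{Greeks in Finance}

Let $S_t=S_0e^{\mu t+\sigma W_t}$ with $\mu=r-\sigma^2/2$, and let $A=\frac1T\int_0^TS_t\,dt$. Suppose that $H$ is a weight for $(X,1)$, where $X=\log(A/S_0)$. Then $X$ has an absolutely continuous density $q$, and $H_*=-(q'/q)(X)$. Since $\int e^{k|x|}|q'(x)|dx\le E[e^{k|X|}|H|]<\infty$ for all $k$, we may differentiate $\int\Phi(e^y)q(y-\log S_0)dy$. This gives
\begin{equation}\label{delta}
\Delta=\frac{\partial}{\partial S_0}E[e^{-rT}\Phi(A)]=\frac{e^{-rT}}{S_0}E[\Phi(A)H]
\end{equation}
for every Borel payoff $\Phi$ of polynomial growth.

Weights for this problem were given in \cite{F99,F01,KM}, and Benhamou \cite{Ben} characterized their Skorokhod integrands. Localization \cite{F01,BET} and control variates from asymptotic expansions \cite{MTU} reduce the variance in ways tied to the payoff. Elie, Fermanian and Touzi \cite{EFT} estimate $H_*$ by kernel methods, at the price of a bias. Abi Jaber, Rey and Sotnikov \cite{ARS} compute several weights in signature models and compare them numerically. Ni \cite{Ni} and Pidstrigach et al.\ \cite{Pid} give score formulas containing a free damping or weighting process. The survey \cite{MM} lists the variance-optimal choice of the integrand $v$ as open. We know of no earlier sequence of exact Asian weights with the rates proved here.

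Yor's formula \cite{Yor} does express $q$ as an oscillatory double integral. That integral must cancel a factor $e^{2\pi^2/\tau}$, which exceeds $10^{214}$ for the value $\tau=0.04$ used in \cite{KM}; see \cite{BRY} on this difficulty. Short-time approximations are also known \cite{PZ,Pir}. However, $H_*$ is the only function of $A$ that is a weight. Replacing $q$ by an approximation therefore destroys the exactness of (\ref{delta}). We shall restore it with a small path-dependent term.

\section{The European-style options}

We first describe the formula and test it where the answer is known. Put
\[
\tau=\sigma^2T,\qquad \nu=\mu/\sigma^2,\qquad c=\nu-\tfrac12 .
\]
Suppose that $X=Z_\tau$, where $dZ_t=b(t,Z_t)dt+dB_t$ and $B$ is a Brownian motion. Given a trial function $m(t,z)$, define
\begin{equation}\label{eta}
\phi=m-b,\qquad \eta_t=\exp\Big(-\int_t^\tau m_z(s,Z_s)\,ds\Big),
\end{equation}
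and the residual
\begin{equation}\label{res}
\begin{aligned}
R&=\phi_t+b\phi_z+\tfrac12\phi_{zz}+m_z\phi-m_{zz}\\
&=\big(m_t+mm_z-\tfrac12m_{zz}\big)-\big(b_t+bb_z+\tfrac12b_{zz}\big).
\end{aligned}
\end{equation}
Subscripts $t,z$ on deterministic functions denote partial derivatives. Our candidate weight is
\begin{equation}\label{weight}
H=\phi(\tau,Z_\tau)-\int_0^\tau\eta_t\,R(t,Z_t)\,dt .
\end{equation}

The equation $R=0$ is the Fokker--Planck equation, written for minus the logarithmic derivative of the density (compare \cite{Lai}). The factor $\eta$ is a damping of the kind allowed in \cite{Ni}. The choice (\ref{eta}) will remove every stochastic integral and leave only the residual. The idea of letting a trial function affect the variance but not the mean is the zero-variance principle of \cite{AC}.

For a European option, $Z_t=B_t+\nu t$ with $B_t=\sigma W_{t/\sigma^2}$. The choice $m=z/t$ gives $R=0$ and $H=B_\tau/\tau=W_T/(\sigma T)$, which is the classical optimal weight. We now prove (\ref{weight}) for Asian options.

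\section{The Asian-style options}

A well-known time reversal makes the average the final value of a scalar diffusion; see e.g.\ \cite{Lin}. The process $B_t=\sigma(W_T-W_{T-t/\sigma^2})$ is a Brownian motion on $[0,\tau]$, and in this section $D$ and $D^*$ refer to it. Let
\[
Z_t=\log\Big(\frac1t\int_0^te^{B_t-B_s+\nu(t-s)}ds\Big).
\]
Thus $e^{Z_t}$ is the average of $S$ over $[T-t/\sigma^2,T]$, divided by $S_{T-t/\sigma^2}$. In particular $Z_\tau=\log(A/S_0)$. For $t>0$, It\^o's formula gives $dZ_t=b(t,Z_t)dt+dB_t$ with
\[
b(t,z)=\frac{e^{-z}-1}{t}+\nu .
\]
Moreover $Z_t\to0$ as $t\to0$, and $|Z_t|\le\Lambda:=2\sup_{s\le\tau}|B_s|+|\nu|\tau$. The variable $\Lambda$ has Gaussian tails.

\subsection{The trial functions}

We use the parameter $\beta$ from the large deviations of $A$ \cite{PZ}:
\[
z=\log\frac{\sinh\beta}{\beta}=\sum_{j\ge1}\log\Big(1+\frac{\beta^2}{\pi^2j^2}\Big).
\]
This is an increasing analytic diffeomorphism from $\beta^2\in(-\pi^2,\infty)$ onto $z\in\mathbb R$. We regard even functions of $\beta$ as functions of $z$, and a prime means $d/dz$. Put
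\[
L=\frac{dz}{d\beta}=\coth\beta-\frac1\beta=\sum_{j\ge1}\frac{2\beta}{\beta^2+\pi^2j^2},
\qquad a=\beta L=\beta\coth\beta-1 .
\]
Then $f'=L^{-1}\partial_\beta f$, so that
\begin{equation}\label{ode}
af'=\beta\,\partial_\beta f,\qquad aa'=a+1-e^{-2z}.
\end{equation}
Since $a$ has the sign of $z$, it follows that $a'\ge1$. Also $a'=2$ at $z=0$. Define
\begin{equation}\label{w0}
w_0=\frac{\frac12a'-1+c\,(e^{-z}-1)}{a}.
\end{equation}

Let $\mathcal O$ be the space of even holomorphic functions on $|\Im\beta|<4$. We use the Nagumo norms, a standard tool for Gevrey estimates \cite{CRSS}:
\[
|f|_j=\sup_{0<d\le1}\ d^{\,j}\sup_{|\Im\beta|\le4-d}|f(\beta)| .
\]
Clearly $|fg|_{i+j}\le|f|_i|g|_j$ and $|f|_{j+1}\le|f|_j$. Real $z$ corresponds to $|\Im\beta|<\pi$, so $\sup_{z\in\mathbb R}|f|\le2^j|f|_j$.

\begin{lemma}\label{L1}
There is an absolute constant $K$ such that, for $f\in\mathcal O$, we have $f'\in\mathcal O$ and $|f'|_{j+1}\le K(j+1)|f|_j$. The functions $a'-e^{-z}$ and $w_0$ are bounded elements of $\mathcal O$.
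\end{lemma}

\begin{proof}
A zero $\beta\ne0$ of $L$ satisfies $\sum(\beta^2+\pi^2j^2)^{-1}=0$, which forces $\beta^2$ to be real and less than $-\pi^2$. Then $\beta=\pm i\xi$ with $\xi>\pi$ and $\cot\xi=1/\xi$. This is impossible for $\xi\le4$, where $\cot\xi\ge\cot4>1/\pi$. Also $L\to\pm1$ as $\Re\beta\to\pm\infty$. So in the closed strip $1/L$ has only a simple pole at $0$, and it is bounded by some $K_0$ for $|\beta|\ge1$.

The odd function $\partial_\beta f$ cancels the pole. By the maximum principle on the unit disc, $\sup|f'|\le K_0\sup|\partial_\beta f|$ on each strip $|\Im\beta|\le4-d$. Cauchy's estimate with radius $d/(j+1)$ gives the first claim with $K=eK_0$.

Next, $a'-e^{-z}=(\beta\coth(\beta/2))'$, and $\partial_\beta(\beta\coth(\beta/2))$ is holomorphic and bounded on the closed strip. This gives the claim for $a'-e^{-z}$. Since $e^{-z}=\beta/\sinh\beta$, the numerator of (\ref{w0}) is then bounded at infinity, and its only singularities are at most simple poles at $\pm i\pi$. It is even and vanishes at $0$. The denominator has poles at $\pm i\pi$ and tends to infinity with $|\Re\beta|$. Its only zero is a double zero at $0$. The claim for $w_0$ follows.
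\end{proof}

Call $w(t,z)$ \emph{admissible} if it is smooth on $[0,\tau]\times\mathbb R$ and is bounded together with each of its derivatives. Our trial functions are
\begin{equation}\label{trial}
m=\frac{a(z)}t+w(t,z),\qquad\text{so that}\qquad
\phi=\frac{\beta\tanh(\beta/2)}{t}+w-\nu .
\end{equation}
Here we used $a+1-e^{-z}=\beta\tanh(\beta/2)$. The two brackets in (\ref{res}) are
\[
\frac{aa'-a}{t^2}+\frac{(aw)_z-\frac12a''}{t}+w_t+ww_z-\tfrac12w_{zz}
\qquad\text{and}\qquad
\frac{1-e^{-2z}}{t^2}-\frac{ce^{-z}}t .
\]
The terms in $t^{-2}$ cancel by (\ref{ode}). Since $(aw_0)'=\frac12a''-ce^{-z}$, we are left with
\begin{equation}\label{resw}
R=\frac1t\,\partial_z\big[a\,(w-w_0)\big]+w_t+ww_z-\tfrac12w_{zz}.
\end{equation}

\subsection{The Malliavin expressions}

Fix an admissible $w$. From $a'\ge1$ we get the deterministic bound
\begin{equation}\label{etab}
0<\eta_t\le\frac t\tau\,e^{\tau\|w_z\|_\infty}.
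\end{equation}
Lemma~\ref{L1} gives, with $C$ depending on $w$, $\nu$ and $\tau$,
\begin{equation}\label{growth}
m_z\le\frac{e^{-z}+C}t,\qquad
|\phi_z|+|m_{zz}|+|R|\le\frac{Ce^{|z|}}t,\qquad
|\phi|\le C+\frac{C|z|e^{|z|}}t .
\end{equation}
For $0<s\le t$, direct differentiation shows that
\[
J_{s,t}:=D_sZ_t=\frac{\int_0^se^{-B_u-\nu u}du}{\int_0^te^{-B_u-\nu u}du}
=\exp\Big(\int_s^tb_z(u,Z_u)du\Big),\qquad
\frac st\,e^{-\Lambda}\le J_{s,t}\le1 .
\]

Choose the integrand $v_s=\eta_s\phi_z(s,Z_s)$, which is bounded by $Ce^\Lambda$. Since $\phi_z=m_z-b_z$, we have $\partial_s(J_{s,t}\eta_s)=J_{s,t}v_s$. Hence, for $0<\delta\le t$,
\begin{equation}\label{cover}
\int_\delta^tJ_{s,t}v_s\,ds=\eta_t-\eta_\delta J_{\delta,t}.
\end{equation}
Taking $t=\tau$ and $\delta\to0$ gives $\langle DZ_\tau,v\rangle=1$.

It remains to compute $D^*(v)$. Inside time integrals, functions are evaluated along the path of $Z$. On $[\delta,\tau]$ write $\eta_t=\eta_\delta\zeta_t$, where $\zeta_t=\exp\int_\delta^tm_z\,ds$ is adapted. By (\ref{growth}),
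\[
\zeta_t\le(\tau/\delta)^C/J_{\delta,t}\le C_\delta e^\Lambda .
\]
The variable $\int_\delta^\tau m_z\,ds$ is bounded below and lies in every $\mathbb D^{1,p}$. So $\eta_\delta\in\mathbb D^{1,p}$, and $D_s\eta_\delta=-\eta_\delta\int_s^\tau m_{zz}J_{s,t}\,dt$ for $s\ge\delta$. All terms in the next display therefore have moments of every order. Formula (\ref{prod}), Fubini's theorem and (\ref{cover}) give
\begin{align*}
D^*(v{\bf 1}_{[\delta,\tau]})
&=\eta_\delta\int_\delta^\tau\zeta_t\phi_z\,dB_t+\int_\delta^\tau v_s\int_s^\tau m_{zz}(t,Z_t)J_{s,t}\,dt\,ds\\
&=\eta_\delta\int_\delta^\tau\zeta_t\phi_z\,dB_t+\int_\delta^\tau m_{zz}\,(\eta_t-\eta_\delta J_{\delta,t})\,dt .
\end{align*}
By It\^o's formula and the first line of (\ref{res}),
\[
d\big(\zeta_t\phi(t,Z_t)\big)=\zeta_t\phi_z\,dB_t+\zeta_t(R+m_{zz})\,dt .
\]
We use this to eliminate the stochastic integral. The terms $\eta_tm_{zz}$ cancel, and
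\[
D^*(v{\bf 1}_{[\delta,\tau]})=\phi(\tau,Z_\tau)-\int_\delta^\tau\eta_tR\,dt
-\eta_\delta\Big[\phi(\delta,Z_\delta)+\int_\delta^\tau m_{zz}J_{\delta,t}\,dt\Big].
\]
By (\ref{etab}) and (\ref{growth}), the last term is at most $Ce^\Lambda(\delta+|Z_\delta|+\delta\log(\tau/\delta))$ in absolute value, so it tends to $0$ in $L^2$. Also $|\eta_tR|\le Ce^\Lambda$. Since $D^*$ is closed, we may let $\delta\to0$. Combining the result with (\ref{dist}) and (\ref{etab}), we have proved the following.

\begin{theorem}\label{T1}
For every admissible $w$, the variable $H[w]$ defined by (\ref{weight}), (\ref{trial}) and (\ref{resw}) equals $D^*(v)$ and is a weight for $(Z_\tau,1)$. In particular (\ref{delta}) holds exactly with $H=H[w]$. For $1\le p\le\infty$,
\begin{equation}\label{apost}
\|H[w]-H_*\|_p\le2e^{\tau\|w_z\|_\infty}\Big\|\frac1\tau\int_0^\tau t\,|R(t,Z_t)|\,dt\Big\|_p .
\end{equation}
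\end{theorem}

Once $w$ is chosen, the weight needs only two ordinary time integrals along the path of $Z$.

\subsection{The explicit computation}

The simplest choice is $w=w_0$. It gives a weight made of elementary functions:
\begin{equation}\label{H1}
\begin{aligned}
H_1={}&\frac{\beta\tanh(\beta/2)}{\tau}+w_0(Z_\tau)-\nu\\
&-\int_0^\tau\exp\Big(-\int_t^\tau\Big[\frac{a'(Z_s)}s+w_0'(Z_s)\Big]ds\Big)\big(w_0w_0'-\tfrac12w_0''\big)(Z_t)\,dt ,
\end{aligned}
\end{equation}
where $\sinh\beta/\beta=A/S_0$. By (\ref{apost}), for all values of the parameters,
\[
|H_1-H_*|\le\tau\,e^{\tau\|w_0'\|_\infty}\,\|w_0w_0'-\tfrac12w_0''\|_\infty\quad\text{a.s.}
\]

To go further we solve $R=0$ order by order in $t$, as in the WKB method. For $k\ge1$ define
\begin{equation}\label{rec}
g_k=\tfrac12w_{k-1}'-\tfrac12\sum_{i+j=k-1}w_iw_j,\qquad
f_k(\beta)=\int_0^1s^{k-1}g_k(s\beta)\,ds,\qquad w_k=f_k',
\end{equation}
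where the integral treats $g_k$ as a function of $\beta$. Set
\[
H_n=H\Big[\sum_{k=0}^{n-1}t^kw_k\Big].
\]
By (\ref{ode}), $kf_k+af_k'=g_k$, and so $kw_k+(aw_k)'=g_k'$. In (\ref{resw}) all powers of $t$ below $t^{n-1}$ now cancel. The residual of $H_n$ is
\begin{equation}\label{Rn}
R=-\tfrac12t^{n-1}w_{n-1}''+\sum_{\substack{i,j<n\\ i+j\ge n-1}}t^{i+j}w_iw_j' .
\end{equation}

Let $\alpha_k=|w_k|_{2k}$. The strips are star-shaped, so $|f_k|_j\le|g_k|_j/k$. Two applications of Lemma~\ref{L1} give
\[
\alpha_k\le2K|g_k|_{2k-1}\le2K^2k\,\alpha_{k-1}+K\sum_{i+j=k-1}\alpha_i\alpha_j .
\]
Since $\sum_{i+j=k-1}i!\,j!\le k!$, induction yields $\alpha_k\le\alpha_0(2K^2+K\alpha_0)^kk!$. By Lemma~\ref{L1} again, the sums defining $H_n$ are admissible. Moreover there is $C\ge1$, depending only on $c$, such that
\[
|w_k|,\ |w_k'|,\ |w_k''|\le C^{k+1}k!\quad\text{on }\mathbb R .
\]

Assume $2Cn\tau\le1$ and put $\theta_k=(C\tau)^kk!$. Then $\theta_{k+1}\le\theta_k/2$ for $k<n$, and $\theta_i\theta_j\le\theta_{i+j}$. It follows that $\tau\|w_z\|_\infty\le2C\tau\le1$. From (\ref{Rn}),
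\[
|R|\le\tfrac12C\theta_{n-1}+2C^2\sum_{i<n}\theta_i\theta_{n-1-i}\le3C^2n\,\theta_{n-1}.
\]
The right side of (\ref{apost}) with $p=\infty$ is therefore at most $3eC\theta_n$, and $\theta_n\le2^{-n}$. This proves our second result.

\begin{theorem}\label{T2}
Every $H_n$ is an exact weight for the Asian Delta. There is a constant $C$, depending only on $r/\sigma^2$, such that
\[
|H_n-H_*|\le9C\,n!\,(C\tau)^n\quad\text{a.s.}\qquad\text{whenever }2Cn\tau\le1 .
\]
If $2C\tau\le1$ and $n=\lfloor1/(2C\tau)\rfloor$, then $|H_n-H_*|\le18C\,2^{-1/(2C\tau)}$ a.s.
\end{theorem}

By (\ref{var}), the excess variance of $\Phi(A)H_n$ is $O(\tau^{2n})\,E[\Phi(A)^2]$. The constant does not depend on the payoff, so the bound covers binary options and all strikes at once.

We can now compare with the earlier weights. Fix $r$ and $\sigma$, let $T\to0$, and write $W_{Ts}=\sqrt T\,V_s$ for a fixed Brownian motion $V$ on $[0,1]$. In the formulas of \cite[Section 5]{KM} we have $S_{Ts}/S_0\to1$, and each of the three weights satisfies $\sqrt\tau H\to2V_1$ in $L^2$. On the other hand, $\beta\tanh(\beta/2)=3z+O(z^2e^{|z|})$ and $Z_\tau/\sqrt\tau\to\int_0^1V_s\,ds$ in every $L^p$ with $p<\infty$. So (\ref{H1}) gives $\sqrt\tau H_*\to3\int_0^1V_s\,ds$. Therefore
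\[
E[H^2]\sim\frac4\tau,\qquad E[H_*^2]\sim\frac3\tau,\qquad E[(H-H_*)^2]\sim\frac1\tau .
\]
The variance of those weights exceeds the minimum by one third in the limit. For $H_n$ the relative excess is $O(\tau^{2n+1})$.

\subsection{The case of arbitrary maturity}

Theorem~\ref{T2} does not give convergence as $n\to\infty$ at fixed $\tau$, so we choose $w$ differently. Here $C$, $\gamma$ and $\kappa$ denote positive constants that may depend on $\nu$ and $\tau$, but not on $n$.

Let $g_1=\frac12(w_0'-w_0^2)$ as in (\ref{rec}), and define the linear operator
\[
\mathcal Lh=th_t+(a+tw_0)h_z-\tfrac t2h_{zz}+tg_1h .
\]
The Cole--Hopf substitution $w=w_0-h_z/h$, with $h>0$, turns (\ref{resw}) into
\begin{equation}\label{CH}
tR=-\partial_z(\mathcal Lh/h).
\end{equation}

For $n\ge1$ put $M=n^{1/3}$, $N=\lceil32n\sqrt M\rceil$ and $Q=[0,\tau]\times[-M,M]$. Take the grid
\[
\Big(\frac\tau2\Big(1+\cos\frac{i\pi}N\Big),\ M\cos\frac{j\pi}N\Big),\qquad0\le i,j\le N .
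\]
Among real polynomials $P(t,z)$ of degree at most $n$ in each variable,
\begin{equation}\label{LP}
\begin{gathered}
\text{minimize }\rho\text{ subject to}\\
|\mathcal LP|\le\rho,\qquad P\ge1,\qquad |P|,|P_z|,|P_{zz}|\le\sqrt M\qquad\text{on the grid.}
\end{gathered}
\end{equation}
This is a finite linear program with explicit coefficients. It is feasible (take $P=1$) and bounded below, so it has a solution $(P_n,\rho_n)$. Fix a smooth $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and set
\[
\widehat H_n=H\big[\,w_0-\chi(z/M)\,\partial_zP_n/P_n\,\big].
\]
We show in four steps that $\widehat H_n$ is well defined and converges rapidly.

We use the following consequence of Bernstein's bound on Chebyshev coefficients \cite[Theorem 8.1]{Tre}. Suppose that a function is holomorphic and bounded by $1$ on the product of two Bernstein ellipses of parameter $1+\kappa/M$. Its coefficient of index $(i,j)$ is then at most $4(1+\kappa/M)^{-i-j}$. The $k$-th derivative of the $i$-th Chebyshev polynomial is bounded by $i^{2k}$ on $[-1,1]$. Hence truncation at degree $n=M^3$ has error $O(e^{-\gamma M^2})$ in $C^2$. The same holds in one variable.

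\medskip\noindent
\emph{Step 1: the coefficients extend to a strip.}
For bounded $f\in\mathcal O$, Lemma~\ref{L1} gives $|f^{(j)}|\le(2K)^jj!\,|f|_0$ on $\mathbb R$. So $f$ extends holomorphically to $|\Im z|<1/(4K)$, where it and each of its derivatives are bounded. Apply this to $w_0$ and to $\alpha=a'-e^{-z}$. For small $|y|$,
\[
\Re a'(x+iy)=a'(x)\cos y+\Re\alpha(x+iy)-\alpha(x)\cos y\ge\cos y-C|y| .
\]
Thus there is a strip $|\Im z|<d_0$ on which $w_0,w_0',g_1$ are bounded, $|a|\le Ce^{|\Re z|}$, and $\Re a'\ge0$.

\medskip\noindent
\emph{Step 2: $\rho_n\le Ce^{-\gamma M^2}$.}
Let $V$ be a Brownian motion on $[0,1]$ with supremum norm $\|V\|$. For complex $z$ and $\varepsilon$ with $|\varepsilon|<\sqrt\tau+1$, solve path by path
\[
\xi_\lambda=z+\varepsilon V_\lambda-\int_0^\lambda\Big(\frac{a(\xi_u)}{1-u}+\varepsilon^2w_0(\xi_u)\Big)du,\qquad0\le\lambda<1 .
\]
While $\xi$ stays in the strip, $y=\Im\xi$ satisfies $y_\lambda=\psi_\lambda-\int_0^\lambda k_uy_u\,du$. Here $k\ge0$ because $\Re a'\ge0$, and
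\[
|\psi_\lambda|\le|\Im z|+|\Im\varepsilon|(C+\|V\|)+C\int_0^\lambda|y_u|\,du .
\]
Solving for $y$ gives $y_\lambda=\psi_\lambda-\int_0^\lambda k_ue^{-\int_u^\lambda k}\psi_u\,du$, so $|y_\lambda|\le2\sup_{u\le\lambda}|\psi_u|$. By Gronwall's lemma there is a deterministic $\kappa\in(0,d_0)$ such that $|y|\le d_0/2$ whenever
\begin{equation}\label{dom}
|\Im z|<\kappa,\qquad|\Im\varepsilon|<\frac\kappa{1+\|V\|}.
\end{equation}
There is no explosion before $\lambda=1$. Indeed, with $\hat\xi=\xi-\varepsilon V$, the inequality $\Re a'\ge0$ gives $\Re[\,\overline{\hat\xi}\,(a(\xi)-a(\varepsilon V))]\ge0$. So $|\hat\xi|$ grows at a rate at most $|a(\varepsilon V_\lambda)|/(1-\lambda)+C$.

Consequently
\[
\Psi(\varepsilon,z)=\exp\Big(-\varepsilon^2\int_0^1g_1(\xi_\lambda)\,d\lambda\Big)
\]
is holomorphic on (\ref{dom}), with $1/C\le|\Psi|\le C$. At real points with $|\varepsilon|\le\sqrt\tau+\frac12$ it is positive, and Cauchy's estimates bound its derivatives of order $j$ by $C_j(1+\|V\|)^j$. Hence $E\Psi$ is smooth there, with bounded derivatives. It is even in $\varepsilon$ by the symmetry $V\to-V$. Write $E\Psi=h(\varepsilon^2,z)$.

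For $\varepsilon=\sqrt t$ and real $z$, the process $s\mapsto\xi_{s/t}$ is a diffusion with unit noise and drift $-a/(t-s)-w_0$. By the Markov property,
\[
h(t-s,\xi_{s/t})\exp\Big(-\int_0^sg_1(\xi_{u/t})\,du\Big),\qquad0\le s<t,
\]
is a martingale. It\^o's formula gives $\mathcal Lh=0$.

Now $E[\Psi;\|V\|\le M]$ differs from $E\Psi$ by $O(e^{-M^2/4})$ in $C^2$ at real points. It is even in $\varepsilon$, and it is holomorphic and bounded for $|\Im z|<\kappa$, $|\Im\varepsilon|<\kappa/(1+M)$. Truncate its Chebyshev series on $[-\sqrt\tau,\sqrt\tau]\times[-M,M]$ at degree $n$. The result is a polynomial $P$ in $(t,z)=(\varepsilon^2,z)$. In the variables $(\varepsilon,z)$ it is within $O(e^{-\gamma M^2})$ of $E\Psi$ in $C^2$.

Since $t\partial_t=\frac12\varepsilon\partial_\varepsilon$ and the coefficients of $\mathcal L$ are $O(e^M)$ on $Q$, we get $|\mathcal LP|\le Ce^{-\gamma M^2}$ with a smaller $\gamma$. For large $n$, a fixed multiple of $P$ satisfies the other constraints in (\ref{LP}). This proves the claim.

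\medskip\noindent
\emph{Step 3: from the grid to the rectangle.}
Let $G$ be a polynomial of degree at most $2n$ in each variable. In the angular variables of the grid it is a trigonometric polynomial, whose partial derivatives are at most $2n\sup_Q|G|$ by Bernstein's inequality. Each value of $G$ on $Q$ is therefore within
\[
\frac{2\pi n}N\sup_Q|G|\le\frac1{4\sqrt M}\sup_Q|G|
\]
of a grid value. In particular $\sup_Q|G|\le\frac43\max_{\rm grid}|G|$. So on all of $Q$ we have $P_n\ge\frac23$ and $|\partial_z^jP_n|\le\frac43\sqrt M$ for $j\le2$. By Markov's inequality for polynomials, all derivatives of $P_n$ of order at most three are $O(n^C)$.

Let $\widetilde{\mathcal L}$ be $\mathcal L$ with $a,w_0,g_1$ replaced by their Chebyshev truncations of degree $n$ on $[-M,M]$. By Step 1, $(\mathcal L-\widetilde{\mathcal L})P_n$ and its $z$-derivative are $O(e^{-\gamma M^2})$. Apply the grid estimate and Markov's inequality to $G=\widetilde{\mathcal L}P_n$. With Step 2 we obtain
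\begin{equation}\label{small}
|\mathcal LP_n|+|\partial_z\mathcal LP_n|\le Ce^{-\gamma M^2}\quad\text{on }Q .
\end{equation}

\medskip\noindent
\emph{Step 4: the weight.}
By Step 3, the function $w$ defining $\widehat H_n$ is admissible and $\|w_z\|_\infty\le CM$. For $|z|\le M/2$, (\ref{CH}) and (\ref{small}) give $t|R|\le Ce^{-\gamma M^2}$. Since $w=w_0$ for $|z|\ge M$, (\ref{resw}) gives $t|R|\le Ce^{CM}$ everywhere. Thus (\ref{apost}) yields
\[
\|\widehat H_n-H_*\|_p\le Ce^{CM}\Big(e^{-\gamma M^2}+\mathbf P(\Lambda>M/2)^{1/p}\Big).
\]
As $\Lambda$ has Gaussian tails and $M^2=n^{2/3}$, we have proved the following.

\begin{theorem}\label{T3}
Let $r\in\mathbb R$, $\sigma>0$, $T>0$ and $1\le p<\infty$. Every $\widehat H_n$ is an exact weight for the Asian Delta. There are $C,\gamma>0$, depending only on $r/\sigma^2$, $\sigma^2T$ and $p$, such that
\[
\|\widehat H_n-H_*\|_p\le Ce^{-\gamma n^{2/3}}\qquad\text{for all }n\ge1 .
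\]
\end{theorem}

With $p=4$, (\ref{var}) bounds the excess variance by $C^2\|\Phi(A)\|_4^2\,e^{-2\gamma n^{2/3}}$. An excess of at most $\delta\|\Phi(A)\|_4^2$ thus requires a linear program with $O(\log^3(1/\delta))$ unknowns and $O(\log^{7/2}(1/\delta))$ constraints. The program is solved once for all payoffs and all $S_0$. An inaccurate solution causes no bias, as long as the polynomial stays positive on $Q$.

\section{The local and stochastic volatility models}

Outside Black--Scholes the reduction to a scalar diffusion is in general lost. We can still correct a given weight, by differentiating it along the level sets of the average.

Let $\mathcal P_k$ be the sum of the Wiener chaoses of order at most $k$, with $\mathcal P_k=\{0\}$ for $k<0$. We use asymptotic expansions in the sense of Watanabe \cite{Wat}. Say that a family $G=(G^\varepsilon)_{0<\varepsilon\le1}$ has \emph{degree} $d$ if there are $G_j\in\mathcal P_{d+j}$ such that
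\[
G^\varepsilon=\sum_{j<n}\varepsilon^jG_j+O(\varepsilon^n)\quad\text{in }\mathbb D^{k,p},\qquad\text{for all }n\ge0,\ k,\ p .
\]
The same definition applies to Hilbert-valued families. Degrees add under products, $D$ lowers the degree by one, and $D^*$ raises it by one.

Let $F$ have degree $1$, and assume that $\|DF\|^{-1}$ is bounded in every $L^p$, $p<\infty$, uniformly in $\varepsilon$. Then $\ell=DF_0$ is deterministic and nonzero, and $\|DF\|^2=\|\ell\|^2(1+\varepsilon\Theta)$ with $\Theta$ of degree $1$. The identity
\[
\|DF\|^{-2}=\|\ell\|^{-2}\sum_{j<n}(-\varepsilon\Theta)^j+(-\varepsilon\Theta)^n\|DF\|^{-2}
\]
shows that $U=DF/\|DF\|^2$ has degree $0$. Define
\[
\mathcal NG=D^*\big(DG-\langle DG,DF\rangle U\big),\qquad
\Pi_k=\prod_{j=1}^k\Big(1-\frac{\mathcal N}j\Big).
\]
These operators preserve the degree. The integrand in $\mathcal NG$ is orthogonal to $DF$, so $E[\mathcal NG\,|\,F]=0$ by duality. The integrand vanishes when $G$ is a polynomial $P(F)$. Hence
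\begin{equation}\label{Pi}
E[\Pi_kG\,|\,F]=E[G\,|\,F],\qquad\Pi_kP(F)=P(F).
\end{equation}

On leading coefficients, $\mathcal N$ acts as the number operator of the noise orthogonal to $\ell$. An element of $\mathcal P_k$ is a finite sum of terms $P(F_0)I_j$, where $I_j$ lies in the $j$-th chaos of that noise and $\deg P+j\le k$. The number operator multiplies such a term by $j$, so $\Pi_k$ removes the terms with $j\ge1$.

Thus, if $G$ has degree $k$, the leading coefficient of $\Pi_kG$ is $P(F_0)$ for some polynomial $P$ of degree at most $k$. The family $P(F)$ has degree $k$ and the same leading coefficient. Therefore
\[
\Pi_kG=P(F)+\varepsilon\widetilde G,\qquad\widetilde G\text{ of degree }k+1 .
\]
Now start from $G$ of degree $d$. By induction and (\ref{Pi}), $\Pi_{d+n-1}\cdots\Pi_dG$ is a polynomial in $F$, with coefficients depending on $\varepsilon$, plus $\varepsilon^n$ times a family of degree $d+n$. The argument for (\ref{dist}) then gives the following.

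\begin{theorem}\label{T4}
Let $F$ be as above and let $G$ have degree $d\ge0$. For $n\ge1$ put $G^{(n)}=\Pi_{d+n-1}\cdots\Pi_{d+1}\Pi_dG$. Then $E[G^{(n)}\,|\,F]=E[G\,|\,F]$ for every $\varepsilon$, and
\[
\big\|G^{(n)}-E[G\,|\,F]\big\|_p=O(\varepsilon^n),\qquad1\le p<\infty .
\]
In particular, if $G$ is a weight for $(F,Y)$, then so is $G^{(n)}$, and it is within $O(\varepsilon^n)$ of the optimal weight.
\end{theorem}

To apply this, let $dx_t=b(x_t)dt+\Sigma(x_t)dW_t$ in any dimension, with coefficients that are smooth and bounded together with all their derivatives. Let $x^1=\log S$, and suppose that the first row of $\Sigma$ has norm at least $\sigma_0>0$. Put $T=\varepsilon^2$ and rescale time to $[0,1]$. The stochastic Taylor expansion \cite{Wat} shows that $x_t$ and its Jacobian $J_t$ with respect to $x_0$ have degree $0$, uniformly in $t$. Since $A^{\pm1}$ have bounded moments,
\[
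F=\frac{\log(A/S_0)}\varepsilon\ \text{ has degree }1,\qquad
Y=\frac{\partial\log A}{\partial\log S_0}\ \text{ has degree }0 .
\]

It remains to check non-degeneracy. With the superscript denoting the first row,
\[
D_sF=\frac1A\int_s^1S_t\,[J_tJ_s^{-1}\Sigma(x_s)]^1\,dt .
\]
Consider the event that $(S_t/S_s)J_tJ_s^{-1}$ stays within $\sigma_0/(2\|\Sigma\|_\infty)$ of the identity for $1-\delta\le s\le t\le1$. By the Burkholder--Davis--Gundy inequality, its complement has probability $O(\delta^k)$ for all $k$, uniformly in $\varepsilon$. On this event $|D_sF|\ge\frac12\sigma_0(1-s)S_s/A$ for $s\ge1-\delta$, so
\[
\|DF\|^2\ge\frac{\sigma_0^2\delta^3}{12}\Big(\frac{\inf_sS_s}A\Big)^2 .
\]
Since $A/\inf_sS_s$ has bounded moments, so does $\|DF\|^{-1}$.

The variable $\varepsilon^{-1}D^*(YU)$ is a weight for $(\log A,Y)$, that is, a weight for Delta in the normalization of (\ref{delta}). By Theorem~\ref{T4} with $d=1$,
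\[
H^{(n)}=T^{-1/2}\,\Pi_n\cdots\Pi_1D^*(YU)
\]
is also an exact weight, and $\|H^{(n)}-H_*\|_p=O(T^{(n-1)/2})$ as $T\to0$.

In these models we do not claim convergence as $n\to\infty$ at fixed $T$. Throughout, as in \cite{KM}, optimality is understood among estimators of the form payoff times weight, and exactness refers to continuous time. We have not studied the discretization of the time integrals, and we report no simulations.

\end{document}
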